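# Permanent patterns of non-normality from exponentially small perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a reaction-diffusion system on a non-normal network can form patterns although its homogeneous equilibrium is linearly stable. We prove that this happens, and determine how far the mechanism reaches. For every two-species model outside the Turing region that has an activator with a non-zero quadratic self-interaction, and for any two unequal diffusion constants, we construct networks of $N$ nodes with bounded degrees and uniformly negative dispersion relation. On them, a random perturbation of size $\delta$ produces a permanent pattern on a positive fraction of the nodes, except with probability $O(e^{-\kappa N/\log(N/\delta)})$. The critical perturbation is $e^{-\Theta(N)}$, which is the smallest possible order. It stays bounded away from zero if the network is normal, if the diffusion constants coincide, or if there is no activator. In an explicit parameter region the patterns are stable stationary states.

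## I. Introduction

Spatial order often grows out of a uniform background. In Turing's account [1], diffusion destabilises a homogeneous equilibrium, provided an inhibitor spreads sufficiently faster than an activator. The same restriction applies on symmetric networks [2]. Directed networks relax it, because complex Laplacian eigenvalues can make the equilibrium linearly unstable [3], much as a differential flow does in a continuum [4].

Building on [5], Muolo, Asllani, Fanelli, Maini and Carletti [6] proposed a route that needs no linear instability. A non-normal network amplifies a perturbation for a while, and may carry it out of the basin of the homogeneous state. They simulated the Brusselator on a network of 100 nodes. They saw patterns at diffusion ratios down to $1.5$, and a critical perturbation about two orders of magnitude smaller than on the symmetrised network.

Later work extended the linear theory to defective Laplacians [7] and debated the analogous effect for synchronisation [8]; see the review [9]. To our knowledge, the evidence for these patterns has remained numerical or heuristic. A proof must go beyond transient growth, since the amplified perturbation may simply leave the network. The closest rigorous result we know concerns convective instability in a continuum [10]. Sandstede and Scheel [11] showed, for a scalar advection-reaction-diffusion equation, that the basin is exponentially small in the domain length when the cubic nonlinearity is subcritical, and that it does not shrink when it is supercritical.

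Here we take the kinetics and the diffusion constants as given and assume neither subcriticality nor bistability. We show that suitable networks turn *typical* exponentially small perturbations into *permanent* patterns, for every diffusion ratio other than one. The construction draws on weakly coupled normal forms [12,13] and on the realisation of prescribed dynamics by networks [14]. The growth estimate adapts the bootstrap of Guo and Strauss [15] to random data.

Section II fixes the setting. Section III states the main result, shows that it is sharp and applies it to the Brusselator. Section IV contains the proof, and Section V concludes. The networks are built in the Appendix.

## II. Reaction-diffusion models on directed networks

Let $A_{ij}\ge0$ be the weight of the link from node $j$ to node $i$, and let $L_{ij}=A_{ij}-\delta_{ij}\sum_lA_{il}$. Degrees are sums of weights. The concentrations $x_i=(u_i,v_i)$ obey

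$$\dot x_i=F(x_i)+D\sum_{j=1}^NL_{ij}x_j,\qquad F=(f,g),\quad D=\operatorname{diag}(D_u,D_v),\tag{1}$$

with $D_u,D_v>0$. The kinetics $F$ is smooth near an equilibrium $x^*$. Its Jacobian there is $J$, with entries $f_u,f_v,g_u,g_v$, and its second derivative is the bilinear map $B$.

The linearisation of (1) is $\mathcal J=I\otimes J+L\otimes D$. Its eigenvalues are those of the matrices $J+\Lambda D$, with $\Lambda$ in the spectrum of $L$. We write $\lambda$ for their largest real part, the maximum of the dispersion relation. Throughout we work outside the Turing region:

$$J+\Lambda D\ \text{ is Hurwitz for every real }\Lambda\le0.\tag{2}$$

Let $\delta_{\rm crit}$ be the radius of the largest Euclidean ball, centred at the homogeneous state, that lies in its basin of attraction. As in [6], a *random perturbation of size $\delta$* is obtained by drawing $(u_i-u^*)_i$ and $(v_i-v^*)_i$ independently and uniformly from the sphere of radius $\delta$ in $\mathbb R^N$.

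We consider two sets of hypotheses.

**(O)** $f_u>0$, $f_{uu}\neq0$ and $D_u\ne D_v$.

**(S)** $D_vf_u+D_ug_v>0$ and $p^TB(\bar q,\bar q)\ne0$. Here $p,q$ are left and right null vectors of $J+\Lambda D$ at a root $\Lambda$ of

$$\det(J+\Lambda D)=D_uD_v\Lambda^2+(D_vf_u+D_ug_v)\Lambda+\det J .$$

In case (S) the roots have negative real part, and by (2) they are not real. In both cases the condition on the second derivatives is generic.

## III. Non-normal patterns for any unequal diffusion constants

**Theorem 1.** *Assume (2) and either (O) or (S). There are positive constants $K,\gamma,a,\kappa,C,\delta_0$ and an integer $N_0$ with the following property. For every multiple $N$ of $N_0$ there is a weakly connected network of $N$ nodes, with in- and out-degrees at most $K$, such that:*

*(a) The homogeneous state is linearly stable, with $\lambda\le-\gamma$.*

*(b) Apply a random perturbation of any size $0<\delta\le\delta_0$. With probability at least*

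$$1-C\exp\Big(-\frac{\kappa N}{\log(N/\delta)}\Big),\tag{3}$$

*at least $aN$ nodes satisfy $|x_i(t)-x^*|\ge a$ at every sufficiently large time, while at least $aN$ other nodes tend to $x^*$.*

*(c) In case (S), with probability at least (3) the solution converges to a linearly stable heterogeneous equilibrium.*

*(d) On the symmetrised network $(A+A^T)/2$, all these perturbations decay.*

*The networks can be chosen so that, along the solutions in (b), every $x_i$ stays in a prescribed neighbourhood of $x^*$.*

The probability (3) tends to one whenever $\delta=e^{-o(N)}$. It exceeds any given number below one for $\delta=e^{-\kappa'N}$, if $\kappa'$ is small and $N$ is large. In particular $\delta_{\rm crit}\le e^{-\kappa'N}$, whereas the pattern has Euclidean amplitude of order $\sqrt N$.

The following elementary bounds show that the theorem is sharp.

**Proposition 2.** *Assume (2), fix $K,\gamma>0$, and consider networks with in-degrees at most $K$.*

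*(i) If $L$ is normal and $\lambda\le-\gamma$, then $\delta_{\rm crit}$ has a positive lower bound independent of the network.*

*(ii) If $D_u=D_v$, or if $f_u\le0$ and $g_v\le0$, such a bound holds for all these networks, normal or not.*

*(iii) If $\lambda\le-\gamma$, then $\delta_{\rm crit}\ge e^{-C'N}$, with $C'$ independent of the network.*

*(iv) If $D_vf_u+D_ug_v<0$, there is a neighbourhood of $x^*$ such that no network has a heterogeneous equilibrium with all $x_i$ in it.*

*Proof.* The nonlinear part of (1) is $O(\|x-x^*\|^2)$ uniformly in $N$, in both the Euclidean and the maximum norm. By variation of constants, a bound $\|e^{t\mathcal J}\|\le\Gamma e^{-\gamma't}$ in either norm gives $\delta_{\rm crit}\ge{\rm const}(\gamma')/\Gamma^2$. Also $\|L+K\|_\infty=K$, so the spectrum of $L$ lies in the Gershgorin disc $|\Lambda+K|\le K$ (compare [16]).

(i) A unitary change of basis splits $\mathcal J$ into blocks $J+\Lambda D$. These lie in a fixed compact set of Hurwitz matrices, so $\Gamma$ and $\gamma'$ are uniform.

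(ii) The matrix $J+\Lambda D$ is Hurwitz whenever $\operatorname{Re}\Lambda<0$. This is immediate if $D_u=D_v$ or $f_vg_u=0$. Otherwise rescale $v$ so that $g_u=\pm f_v$; the Hermitian part is then negative definite. So $J+\Lambda D$ is Hurwitz on the closed disc, and hence on a disc of some radius $K'>K$. On its boundary $\|(\Lambda-L)^{-1}\|_\infty\le1/(K'-K)$. The formula

$$e^{t\mathcal J}=\frac1{2\pi\mathrm i}\oint(\Lambda-L)^{-1}\otimes e^{t(J+\Lambda D)}\,d\Lambda$$

now gives uniform $\Gamma$ and $\gamma'$.

(iii) Newton interpolation of the exponential at the eigenvalues gives, in the maximum norm,

$$\|e^{t\mathcal J}\|\le e^{-\gamma t}\sum_{k<2N}\frac{(2t\|\mathcal J\|)^k}{k!}\le\max(1,4\|\mathcal J\|/\gamma)^{2N}e^{-\gamma t/2},$$

and $\|\mathcal J\|$ is bounded independently of the network.

(iv) Now $D^{-1}J$ is Hurwitz. So some positive definite quadratic form $E$ in $x-x^*$ satisfies $\nabla E\cdot D^{-1}F<0$ in a punctured neighbourhood of $x^*$. At a node $i$ that maximises $E$, convexity gives $\nabla E(x_i)\cdot(x_j-x_i)\le0$ for all $j$. The equilibrium equation at $i$ then forces $x_i=x^*$, so every node is at $x^*$. ∎

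For the Brusselator, $f=1-(b+1)u+cu^2v$, $g=bu-cu^2v$ and $x^*=(1,b/c)$. Then $f_u=b-1$, $g_v=-c$, $f_{uu}=2b$, and

$$p^TB(\bar q,\bar q)=2(p_1-p_2)\,\bar q_1\,(b\bar q_1+2c\bar q_2).$$

This is non-zero when $\Lambda$ is not real, because neither $p$ nor $q$ is then a multiple of a real vector. We obtain a complete classification.

**Corollary 3.** *Consider the Brusselator under (2). Networks with bounded degrees, $\lambda$ bounded above by a negative constant, and $\delta_{\rm crit}\to0$ exist if and only if $b>1$ and $D_u\ne D_v$. They can then be chosen to produce permanent patterns from exponentially small random perturbations. These patterns can be made stationary and stable whenever*

$$c<\frac{D_v}{D_u}(b-1).\tag{4}$$

Since stability of an isolated node requires only $c>b-1$, the stationary region is non-empty for every $D_v/D_u>1$.

Take the values $c=61.1$ and $D_v/D_u=3.85$ used in [6]. The Turing threshold is $b\approx24.84$, and the patterns simulated there begin near $b=20.5$, for $\delta=0.2$. On our networks, stationary patterns extend down to $b=1+61.1/3.85\approx16.87$ and permanent patterns down to $b=1$, both for arbitrarily small $\delta$.

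## IV. Amplification and capture

### A. The chain

The network is a chain of $n$ stages with $N_0$ nodes each. Every stage has two clusters of nodes, an *amplifier* and a *latch*. Amplifier $j$ receives links from amplifier $j-1$, and latch $j$ receives links from amplifier $j$. There are no other links between clusters. Put

$$H(s)=-1+25s(2-s).$$

The next statement is proved in the Appendix.

**Proposition 4.** *There is an integer $k_0$ with the following property. Let $\eta>0$, and let $\nu=0$ in case (O) and $\nu\in\mathbb R$ in case (S). Then the clusters and links can be chosen so that, in suitable coordinates on each cluster and after a constant rescaling of time, (1) becomes*

$$\begin{aligned}\dot y_j&=\mathrm i\Omega y_j-y_j-|y_j|^2y_j+2y_{j-1}+R,\qquad y_0=0,\\ \dot z_j&=\mathrm i\Omega z_j+H(|z_j|^2)z_j+\nu\bar z_j^2+10y_j+R,\\ \dot r&=\mu\,(Sr+R).\end{aligned}\tag{5}$$

*The notation is as follows.*

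- *The coordinates of a cluster are one complex number ($y_j$ for an amplifier, $z_j$ for a latch) and at most $k_0$ Euclidean vectors $r$. They vanish at the homogeneous state.*
- *Each $r$ has its own $\mu\ge10$ and its own matrix $S$, with $\langle Sr,r\rangle\le-|r|^2$. The constant $\Omega$ is real, and is zero in case (S).*
- *Tuples of coordinates carry the maximum of the norms of their entries. Equations (5) hold on the box where all coordinates have norm at most $2$.*
- *Each $R$ is a smooth function of its own cluster and of the cluster that feeds it, and vanishes at the origin. On the box, $R$ and its first two derivatives are bounded by $\eta$.*

*Nothing depends on $n$, and all stages $j\ge2$ have the same equations. The box can be made to correspond to an arbitrarily small neighbourhood of $x^*$ at each node.*

Take $\eta\le1/10$ and $|\nu|\le1/100$. Three facts follow directly.

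First, the box is forward invariant. Indeed, the radial velocity of each coordinate is negative at norm $2$; note that $H(4)=-201$.

Second, $H(s)\ge22$ for $1\le s\le1.21$, so

$$\tfrac{d}{dt}|z_j|\ge1\quad\text{whenever }1\le|z_j|\le1.1.\tag{6}$$

Call a latch *on* when $|z_j|\ge1$. By (6) it then stays on forever. The on states form a compact set that excludes the origin. So at every time, some node of an on latch is at least a fixed distance from $x^*$.

Third, let $X_j$ be the full state of amplifier $j$. Looking at its largest coordinate gives

$$\tfrac d{dt}|X_j|\le-(1-\eta)|X_j|+{\rm const}\,|X_{j-1}|.$$

(Derivatives of norms are understood as Dini derivatives.) By induction on $j$, every amplifier returns to the homogeneous state. The Jacobian at the origin is block triangular, and the same estimate shows that each diagonal block has spectrum in $\operatorname{Re}\le-(1-\eta)$. This proves (a). Part (d) follows from (2), compactness of $[-2K,0]$ and Proposition 2(i), once $\delta_0$ is small.

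It remains to show that many latches are switched on before the amplifiers decay.

### B. Switching one latch

Consider (5) for $j\in\mathbb Z$. Give each cluster the initial state $\Theta(s\xi)$, where the $\xi$ are independent standard Gaussian vectors. Here $\Theta$ is the coordinate map of the cluster, as a function of the deviation from the homogeneous state. We cut it off smoothly away from the origin, so that it has compact support and takes values in the box.

**Lemma 5.** *There is $\eta_0>0$, depending only on $k_0$, such that the following holds when $\eta,|\nu|\le\eta_0$. For every sufficiently small $s$ there is a time $T\le3\log(1/s)$ with $\mathbb P(|z_j(T)|\ge1.1)\ge1/2$.*

*Proof.* We absorb $\nu\bar z^2$ into $R$, enlarging $\eta$ accordingly. Constants $C$ depend only on $k_0$. We shall choose, in this order, $Q$ large, $\rho$ small, $\eta\le\rho^2$, and $s$ small. All distributions are invariant under shifts of $j$.

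*Step 1: linear growth.* Let $U_j(t)$ solve the linearised amplifier equations with data $sD\Theta(0)\xi_j$, and let $U_j^y$ be its $y$-coordinate. The Fourier transform in $j$ gives, for each $\theta$, a matrix solution $\hat U(\theta,t)$ with $\hat U(\theta,0)=D\Theta(0)$.

Let $\alpha$ be the Hilbert–Schmidt norm of its $y$-rows. Let $\beta_k$ be that of the rows of the $k$-th vector $r$, and put $\beta=\max_k\beta_k$. With $G=2\cos\theta-1$ and $\eta_1=C\eta$,

$$|\dot\alpha-G\alpha|\le\eta_1\max(\alpha,\beta),\qquad\dot\beta_k\le\mu_k\big(-\beta_k+\eta_1\max(\alpha,\beta)\big).\tag{7}$$

Since $\mu_k\ge10$ and $G\ge-3$, the cone $\beta\le\alpha$ is forward invariant. Outside the cone $\beta$ decreases. Hence $\beta\le\alpha+\beta(0)$ at all times.

The inequalities (7) also hold for $\hat Uv$, for any fixed vector $v$. As $D\Theta(0)$ is invertible, we can choose $v$ so that this solution starts in the cone. Therefore

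$$c_1e^{(G-\eta_1)t}\le\alpha(\theta,t)\le c_2e^{(\max(G,0)+\eta_1)t},$$

with $c_1,c_2>0$ independent of $\theta,t,s$. So $\int\alpha^2d\theta\to\infty$, and the measure $\alpha^2d\theta$, once normalised, concentrates on $\{G\ge1-4\eta_1\}$.

Put $\sigma(t)^2=\mathbb E|U_j^y|^2=s^2\int\alpha^2\,d\theta/2\pi$, and note that $|1-e^{\mathrm i\theta}|^2=1-G$. By (7) and Parseval's identity there is $t_*$, independent of $s$, such that for $t\ge t_*$

$$\dot\sigma\ge0.9\,\sigma,\qquad\mathbb E|U_j|^2\le C\sigma^2,\qquad\mathbb E|U_j^y-U_{j-1}^y|^2\le C\eta\sigma^2.\tag{8}$$

For small $s$, define $t_0>t_*$ by $\sigma(t_0)=\rho$. Then $t_0\le2\log(1/s)$, and $t_0\to\infty$ as $s\to0$. Set

$$w(t)=\rho^2e^{-3(t_0-t)/2}.$$

Since $\sigma(t_*)$ is a fixed multiple of $s$, (8) gives $s^2=O(\rho^2e^{-1.8t_0})=o(w(0))$. On $[0,t_*]$ we have $\mathbb E|U_j|^2=O(s^2)$. Together with (8), this gives $\mathbb E|U_j|^2\le Cw$ on all of $[0,t_0]$ when $s$ is small.

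*Step 2: nonlinear error.* Let $e_j=X_j-U_j$. Since $|X|\le2$, we have $|X|^2\le4|U|^2+4|e|$; to see this, distinguish $|e|\le|U|$ from $|e|>|U|$. Taylor's formula then gives

$$|R(X)-DR(0)U|\le3\eta|e|+2\eta|U|^2 .$$

The map $y\mapsto|y|^2y$ is monotone. So the cubic term contributes at most $|U_j^y|^3$ to the growth of $|e_j^y|$, and $\mathbb E|U_j^y|^3\le C\sigma^3\le Cw$.

Let $m_0=\mathbb E|e_j^y|$, let $m_k$ be the expected norms of the other coordinates of $e_j$, and let $m$ be the largest of these numbers. On $[0,t_0]$,

$$\dot m_0\le m_0+C\eta m+Cw,\qquad\dot m_k\le\mu_k(-m_k+C\eta m+Cw).$$

Initially $m=O(s^2)=o(w(0))$, and $\dot w=\frac32w$. If $C\eta\le1/4$, then $m$ cannot reach the barrier $5Cw$. Thus

$$\mathbb E|y_j-U_j^y|\le Cw\ \text{ on }[0,t_0],\qquad\mathbb E|y_j(t_0)|+\mathbb E\int_0^{t_0}|y_j|\,dt\le C\rho.\tag{9}$$

Let $\Delta=\mathbb E|y_j-y_{j-1}|$. By (8), (9) and $\eta\le\rho^2$, we have $\Delta(t_0)\le C\rho^2$. Monotonicity also gives $\dot\Delta\le\Delta+2\eta$. Hence

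$$\Delta(t_0+t)\le C\rho^2e^t\qquad(t\ge0).\tag{10}$$

*Step 3: a likely event.* Fix $j$, drop it from the notation, and move the time origin to $t_0$. Multiply $y$ and $z$ by $e^{-\mathrm i\Omega t}$. By (10),

$$\dot y=(1-|y|^2)y+h(t),\qquad\mathbb E|h(t)|\le C\rho^2e^t .$$

Let $T_1=\frac43\log(Q/\rho)$, and consider the event

$$\frac\rho Q\le|y(0)|\le Q\rho,\quad\int_{-t_0}^0|y|\,dt\le Q\rho,\quad|z(-t_0)|\le\rho,\quad\int_0^{T_1}e^{-3t/4}|h|\,dt\le\frac\rho{4Q}.\tag{11}$$

At time $0$ the planar Gaussian vector $U^y$ has a component of variance at least $\rho^2/2$. So $\mathbb P(|U^y|\le2\rho/Q)\le3/Q$. By (9) and Markov's inequality, (11) fails with probability at most

$$C/Q+CQ\rho+CQ^{4/3}\rho^{2/3}+o(1)\qquad(s\to0).$$

With our order of choices this is less than $1/2$.

*Step 4: on this event the latch switches.* Rotate $y$ and $z$ by a common phase so that $y(0)>0$. Let $t_1$ be the first positive time at which $|y|=1/2$. With $E(t)=\exp\int_0^t(1-|y|^2)$,

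$$y(t)=E(t)\Big(y(0)+\int_0^th/E\Big).$$

Up to time $\min(t_1,T_1)$ we have $\frac34\le\dot E/E\le1$. So (11) gives

$$\operatorname{Re}y\ge\tfrac34y(0)E,\qquad|y|\le\tfrac54y(0)E .$$

If $t_1>T_1$, the first bound would give $|y(T_1)|\ge3/4$, which is impossible. So $t_1\le T_1$. The two bounds also yield $t_1\ge\log\frac2{5Q\rho}$ and

$$\operatorname{Re}y(t)\ge\max\Big(\frac{3\rho}{4Q},\ 0.3\,e^{t-t_1}\Big)\qquad(0\le t\le t_1).\tag{12}$$

While $|z|\le0.1$ we have $H\le-1/2$, and therefore $|z(t)|\le\rho+2\eta+10\int_{-t_0}^t|y|$. For small $\rho$ it follows that $|z(0)|\le13Q\rho$ and that $|z|<0.1$ up to time $2Q^2$. We may also assume $2Q^2\le t_1-1$ and $\eta\le\rho/(2Q)$.

The real part $\zeta=\operatorname{Re}z$ satisfies

$$\dot\zeta\ge H(|z|^2)\zeta+10\operatorname{Re}y-\eta .$$

On $[0,2Q^2]$ this gives $\dot\zeta\ge7\rho/Q$ whenever $\zeta\le0$. So $\zeta$ is non-negative by time $2Q^2$. It remains so until $t_1$, because the forcing is positive.

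Suppose that $|z|<1$ throughout $[t_1-1,t_1]$. There $H\ge-1$, and (12) gives $\dot\zeta\ge-\zeta+2.7e^{t-t_1}$. Then $\zeta(t_1)\ge1.35(1-e^{-2})>1$, a contradiction. So the latch is on by time $t_1$. By (6), the lemma holds with $T=t_0+T_1+1$ in the original clock. ∎

### C. Switching a positive fraction

We now prove (b). On the box, the equations of one stage have some Lipschitz constant $C_1$. Take two solutions in the box whose initial data agree on stages $j-\ell+1,\dots,j$. Apply Gronwall's inequality to the largest of their distances at the stages $j-k$, weighted by $2^{-k}$ for $0\le k\le\ell$. It shows that at time $T$ they differ at stage $j$ by at most $4\cdot2^{-\ell}e^{3C_1T}$. Choose $\ell=O(\log(1/s))$ so that this is below $0.01$.

Let $I_j$ be the indicator of the event $|z_j(T)|\ge1.05$, for the solution whose data outside those $\ell$ stages are set to zero. Lemma 5 gives $\mathbb EI_j\ge1/2$. If $j>\ell$ and $I_j=1$, then latch $j$ of the finite chain is on at time $T$.

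The $I_j$ are independent within each residue class modulo $\ell$. Hölder's inequality over the classes and Hoeffding's lemma [17] therefore give, for $\mathcal I=\{j:\ell<j\le n/2\}$ and $\tau>0$,

$$\mathbb E\exp\Big(-\tau\sum_{\mathcal I}(I_j-\mathbb EI_j)\Big)\le e^{\tau^2\ell|\mathcal I|/8}.$$

Taking $\tau=1/\ell$,

$$\mathbb P\Big(\sum_{\mathcal I}I_j\le|\mathcal I|/4\Big)\le e^{-|\mathcal I|/(8\ell)}.\tag{13}$$

This event involves only $k\le N/2$ nodes. The density of $k$ coordinates of a uniform point on the sphere of radius $\delta$ in $\mathbb R^N$ is proportional to $(1-|x|^2/\delta^2)^{(N-k-2)/2}$. By Stirling's formula, for $k\le N/2$ it is at most an absolute constant times the Gaussian density with $s=\delta/\sqrt N$ (see [18]). So (13) holds, up to a constant factor, for a random perturbation of size $\delta$. For $\delta\le\delta_0$, with $\delta_0$ small, the cut-off of $\Theta$ is inactive and $s$ is small enough for Lemma 5.

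If $\ell\le n/8$, then $|\mathcal I|\ge n/4$, and at least $n/16$ latches switch on with probability (3). If $\ell>n/8$, then (3) is vacuous for large $C$. The on latches stay on and all the amplifiers return to $x^*$, which proves (b).

### D. Convergence to a stationary pattern

In case (S) we have $\Omega=0$, and the latch equation reads $\dot z=-\nabla V(z)+10y_j+R$, where

$$V(z)=-\tfrac12\int_0^{|z|^2}H(s)\,ds-\tfrac\nu3\operatorname{Re}z^3 .$$

Apart from $0$, the critical points of $V$ solve $\sin(3\arg z)=0$ and $H(|z|^2)\pm\nu|z|=0$. The zeros of $H$ are simple. So we can fix a small $\nu\in(0,\eta_0]$ for which all critical points in $|z|\le2$ are non-degenerate.

Let $c_0\in(0,1)$ be a lower bound for the moduli of the Hessian eigenvalues at these points. Surround them by disjoint discs of radius $\epsilon$ on which the Hessian varies by less than $c_0/10$. Finally take $\eta$ small.

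*Each $z_j$ eventually stays in one disc.* Since $y_j\to0$, eventually $|\dot z+\nabla V|\le2\eta$. Then $\dot V\le-|\nabla V|^2/2$, except within $O(\eta)$ of a critical point, where $V$ is within $O(\eta^2)$ of a critical value. Compose $V$ with a function that has slope zero on these short intervals and slope one elsewhere. The result is bounded and non-increasing along the solution. It drops by a fixed amount whenever $z$ passes between the distances $\epsilon/2$ and $\epsilon$ from a critical point, so there are finitely many such passages. Also $z$ cannot stay outside the $\epsilon/2$-discs forever, since $V$ would decrease without bound. The claim follows.

*Almost surely the disc surrounds a minimum.* Take a disc around a saddle or a maximum, and two solutions with the same amplifier states that both remain in it after some integer time. Consider the cone in which the component of their difference along the unstable space of $-\operatorname{Hess}V$ dominates all other components. By the bounds on the Hessian and on $DR$, this cone is forward invariant, and in it the difference grows exponentially. So at that integer time the two states cannot differ by a non-zero unstable vector.

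By Fubini's theorem such states form a null set, and so do the initial data that lead to them. This event involves only latch $j$ and amplifiers $1,\dots,j$. For $n\ge2$ that is a proper subset of the nodes, on which a random perturbation has a density. So the event has probability zero.

*Near a minimum the latch converges.* On the disc, times the box of the vectors $r$, the latch equations contract in the maximum norm. With zero input this set is forward invariant, so it contains a unique equilibrium, which is linearly stable. The input tends to zero, so the latch converges to it.

Thus almost surely the whole network converges. The Jacobian at the limit is block triangular with Hurwitz diagonal blocks. On the event in (b) the limit is heterogeneous. This proves (c) and completes the proof of Theorem 1. ∎

## V. Conclusions

Non-normality can produce permanent patterns from a linearly stable state whenever there is a generic activator and the two species diffuse at different rates. At bounded degree and fixed linear stability margin, the critical perturbation can be exponentially small in the size of the network, and no smaller. Most perturbations of a suitable exponentially small size form a pattern. For the Brusselator this determines exactly the parameter region in which the threshold can vanish.

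Our networks are weighted and are designed for the given kinetics. The constants $a$ and $\gamma$ do not depend on $N$ or $\delta$, but we have not estimated them and they may be small. The theorem makes no claim about the particular random rings simulated in [6], or about empirical networks. It remains open which of these retain an amplified perturbation permanently.

## Appendix: Construction of the networks

### 1. A critical module

We first choose a non-real $\Lambda$, with $\operatorname{Re}\Lambda<0$, such that $J+\Lambda D$ has an eigenvalue $\mathrm i\omega$. By the trace, its other eigenvalue is then stable. We normalise the left and right eigenvectors by $p^Tq=1$, and we need $\vartheta:=p^TDq\ne0$.

In case (S) take $\omega=0$ and the root from Section II. Then $\vartheta\neq0$, because $\Lambda$ is a simple eigenvalue of $-D^{-1}J$.

In case (O) take $\omega$ large. Since $D_u\ne D_v$, the matrix $D^{-1}(\mathrm i\omega-J)$ has a simple eigenvalue

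$$\Lambda(\omega)=(\mathrm i\omega-f_u)/D_u+O(1/\omega),$$

and we may take $p(\omega),q(\omega)\to(1,0)^T$. Hence $\operatorname{Re}\Lambda<0$ and $\vartheta\to D_u$.

**Lemma 6.** *There is a network, with all off-diagonal weights positive, whose Laplacian has $\Lambda,\bar\Lambda$ as simple eigenvalues and on which (1) takes the form*

$$\begin{aligned}\dot z&=\mathrm i\omega z+\mathcal N(z)+O(|z|^{d+1}+|z||r|+|r|^2),\\ \dot r&=Sr+O(|z|^d+|z||r|+|r|^2),\end{aligned}\tag{14}$$

*with $z\in\mathbb C$ and $S$ Hurwitz. In case (O), $d=3$ and $\mathcal N=\chi|z|^2z$ with $\chi\ne0$. In case (S), $d=2$ and $\mathcal N$ is a homogeneous quadratic in $z,\bar z$ with a non-zero $\bar z^2$ term. To first order $z=(\psi\otimes p)^T(x-x^*)$, where $\phi,\psi$ are the right and left Laplacian eigenvectors for $\Lambda$, with $\psi^T\phi=1$.*

*Proof.* We use the following case of the Boyle–Handelman theorem [19]. Suppose a list of non-zero complex numbers is closed under conjugation, has one positive entry larger than the moduli of all the others, and has all its power sums positive. Then it is the non-zero spectrum of a primitive non-negative matrix.

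Choose $0<h<-\operatorname{Re}\Lambda$, and then $k$ so large that $\zeta=1+(\Lambda+h)/k$ has modulus below one. For $|\zeta|<\tau<1$, the list $(1,\tau,\tau,\zeta,\bar\zeta)$ satisfies these hypotheses. A diagonal similarity turns the resulting matrix into a stochastic matrix $P$, of some size $m\ge5$. Then

$$L=k(P-I)+h(\mathbf 1\mathbf 1^T/m-I)$$

is a Laplacian with positive off-diagonal entries. Its eigenvalues are $\Lambda$, $\bar\Lambda$, a simple zero, and negative real numbers.

Now consider all real matrices

$$L=Y\operatorname{diag}(0,[\Lambda],Z)\,Y^{-1}.\tag{15}$$

Here the first three columns of $Y$ are $\mathbf 1,\operatorname{Re}\phi,\operatorname{Im}\phi$, the block $[\Lambda]$ is the real $2\times2$ form of $\Lambda$, and $Z$ is arbitrary. Call $(Y,Z)$ admissible if $L$ has positive off-diagonal entries and $J+\Lambda'D$ is Hurwitz for every eigenvalue $\Lambda'$ of $Z$. Admissible pairs form an open set, which is non-empty by the example above and (2).

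For an admissible pair, the critical space of $\mathcal J$ is spanned by $\phi\otimes q$ and its conjugate. In case (S), the spectral coordinates already give (14). In case (O), (14) is the Poincaré normal form at a Hopf point [20].

The coefficient required to be non-zero is a rational function of the free entries of $(Y,Z)$, as the formulas below show. So it suffices to find one matrix (15), admissible or not, at which it is defined and non-zero. We take $\phi_j=e^{2\pi\mathrm ij/m}$.

In case (S) the coefficient of $\bar z^2$ is $\frac12\big(\sum_j\psi_j\bar\phi_j^2\big)\,p^TB(\bar q,\bar q)$. Put $\psi_j=(\bar\phi_j+\phi_j^2)/m$. Then $\psi^T\phi=1$, $\psi^T\bar\phi=\psi^T\mathbf 1=0$ and $\sum_j\psi_j\bar\phi_j^2=1$. Choosing the remaining columns of $Y$ in the real kernel of $\psi^T$ makes $\psi$ the left eigenvector.

In case (O), put $\mathbf q=\phi\otimes q$ and $\mathbf p=\psi\otimes p$, and let the derivatives of $F$ act node by node. The standard formula [20] is

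$$2\chi=\mathbf p^T\Big[F'''(\mathbf q,\mathbf q,\bar{\mathbf q})-2B\big(\mathbf q,\mathcal J^{-1}B(\mathbf q,\bar{\mathbf q})\big)+B\big(\bar{\mathbf q},(2\mathrm i\omega-\mathcal J)^{-1}B(\mathbf q,\mathbf q)\big)\Big].$$

Take $L$ real and circulant. Give it the eigenvalues $0,\Lambda,\Lambda'$ on the Fourier modes $0,1,2$, their conjugates on the opposite modes, and $-1$ on all others. Since $m\ge5$, the number $\Lambda'\in\mathbb C$ is free. Then

$$2\chi={\rm const}+p^TB\big(\bar q,(2\mathrm i\omega-J-\Lambda'D)^{-1}B(q,q)\big).$$

As a function of $\Lambda'$, this has at $\Lambda(2\omega)$ the residue

$$-\frac{\big[p^TB(\bar q,q(2\omega))\big]\big[p(2\omega)^TB(q,q)\big]}{\vartheta(2\omega)}\ \longrightarrow\ -\frac{f_{uu}^2}{D_u}\ne0\qquad(\omega\to\infty).$$

So for large $\omega$ the function $\chi$ is not identically zero. ∎

### 2. Linear couplings

An *amplitude system* is a system

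$$\dot z_a=\sum_bC_{ab}z_b+P_a(z_a),\tag{16}$$

where $C_{ab}\in\mathbb C$ and each $P_a$ is a polynomial in $z,\bar z$ without constant or linear terms.

Call a set of polynomials *available* if every system (16) with all $P_a$ in the set can be realised by a network in the sense of Proposition 4. This means that there is one cluster for each variable, and that (1) becomes (16) with added terms $\mathrm i\Omega z_a+R$ and added equations $\dot r=\mu(Sr+R)$. We require this for every $\eta$ and on boxes of every radius, with a bound $k_0$ that depends only on the set.

The constructions below proceed equation by equation. Their parameters are common to all equations and depend only on $\eta$, the radius, and the list of distinct equations. For the chain they are therefore independent of $n$, and identical stages are realised identically.

**Lemma 7.** *The positive multiples of $\mathcal N$ are available.*

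*Proof.* After rescaling each $z_a$ by a positive number, we may assume $P_a=\mathcal N$. Use one module for each variable, and put $E(C)=2\operatorname{Re}(C\phi\psi^T/\vartheta)$. This matrix has zero row sums, and $\psi^TE(C)=(C/\vartheta)\psi^T$.

If $b\ne a$ and $C_{ab}\ne0$, link module $b$ to module $a$ with the weight matrix

$$\varepsilon^{d-1}\big(E(C_{ab})+\tau\mathbf 1\mathbf 1^T/m\big),$$

where $\tau$ is so large that all entries are positive. Since $\psi^T\mathbf 1=0$, the linear contribution of these links to $\dot z_a$ is exactly $\varepsilon^{d-1}(C_{ab}z_b-\tau\vartheta z_a)$. If module $a$ has $n_a$ inputs, add $\varepsilon^{d-1}E(C_{aa}+n_a\tau\vartheta)$ to its internal Laplacian. Its weights remain positive for small $\varepsilon$.

In (14), replace $z$ by $\varepsilon z$ and $r$ by $\varepsilon^{d-1/2}r$, and use the time $\varepsilon^{d-1}t$. The result is

$$\dot z_a=\mathrm i\omega\varepsilon^{1-d}z_a+\sum_bC_{ab}z_b+\mathcal N(z_a)+O(\varepsilon^{1/2}),\qquad\dot r_a=\varepsilon^{1-d}\big(Sr_a+O(\varepsilon^{1/2})\big).$$

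The remainders vanish at the origin and have the stated size in $C^2$ on bounded sets. Choose an inner product in which $S$ is strictly dissipative, move a constant factor from $S$ into $\mu$, and take $\varepsilon$ small. ∎

### 3. Nonlinear terms

**Lemma 8.** *Let $\mathcal N$ be a homogeneous polynomial whose positive multiples are available. In case (O), assume that it commutes with rotations of $z$. For small real $\kappa$, let*

$$W(z;\kappa)=z+\sum_{j\ge1}\kappa^jW_j(z)$$

*solve $W=z+\kappa\mathcal N(W)$. Then the complex span of the monomials that occur in $W_1,\dots,W_4$ is available.*

*Proof.* Each $W_j$ is homogeneous. So a discrete Fourier transform expresses each of its monomials as a linear combination of finitely many functions $W_j(e^{\mathrm i\varphi}z)$. Also $j!\,W_j$ is the limit, in $C^2$ on bounded sets, of $j$-th forward difference quotients of $W$ in $\kappa$. Hence any $P$ in the span is approximated arbitrarily well by

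$$c_0z+\sum_lc_lW^{(l)}(z),\qquad W^{(l)}(z)=W(e^{\mathrm i\varphi_l}z;\kappa_l),$$

with a bounded number of terms and with all $\kappa_l>0$ as small as we wish.

In (16), replace $P(z)$ by $c_0z+\sum_lc_lw_l+\Gamma^{-1}\mathcal N(z)$, and add the equations

$$\dot w_l=\Gamma\big(e^{\mathrm i\varphi_l}z-w_l+\kappa_l\mathcal N(w_l)\big).$$

This is an amplitude system whose nonlinearities are positive multiples of $\mathcal N$. Introduce $r_l=\Gamma^{1/2}(w_l-W^{(l)}(z))$. The equation for $z$ then differs from the desired one by the approximation error plus $O(\Gamma^{-1/2})$. Moreover

$$\dot r_l=\Gamma\Big(-r_l+\kappa_l\Gamma^{1/2}\big[\mathcal N(W^{(l)}+\Gamma^{-1/2}r_l)-\mathcal N(W^{(l)})\big]-\Gamma^{-1/2}DW^{(l)}\dot z\Big).$$

The second term in the large parentheses is $O(\kappa_l)$ in $C^2$, uniformly for $\Gamma\ge1$. Choose the $\kappa_l$ small and then $\Gamma$ large, so that all remainders are below $\eta/2$.

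Finally, realise the enlarged system by a network, on a box large enough to contain the image of the given one. Take its remainders so small that they are still below $\eta/2$ after this fixed change of variables. Merge the clusters of the $w_l$ with that of $z$. In case (O) each $W^{(l)}$ commutes with rotations. So the terms $\mathrm i\Omega z$ and $\mathrm i\Omega w_l$ add only the skew term $\mathrm i\Omega r_l$ to $\dot r_l$, which we include in $S$. ∎

*Proof of Proposition 4.* The chain needs the monomials $|z|^2z$ and $|z|^4z$, and in case (S) also $\bar z^2$.

In case (O), $W_1=\chi|z|^2z$ and $W_2=\chi(2\chi+\bar\chi)|z|^4z$. Both coefficients are non-zero, so Lemmas 7 and 8 apply.

In case (S), $W_1=\mathcal N$ contains $\bar z^2$, so the multiples of $\bar z^2$ are available. Apply Lemma 8 again, with $\bar z^2$ in place of $\mathcal N$. Now

$$W_1=\bar z^2,\qquad W_2=2|z|^2z,\qquad W_3=z^4+4z\bar z^3,\qquad W_4=12|z|^4z+2\bar z^5,$$

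and these contain all three monomials.

In both cases $\varepsilon$ is chosen last, so the box can be made arbitrarily small in the original variables. ∎
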